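# Stokes corners at every depth, and their failure at small flux, for traveling waves in an annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Wang constructed global curves of traveling waves around a circular core with radial gravity. For irrotational relative flow they obtained a 120° limiting crest, under restrictions on depth, flux and slope. We classify the limiting waves of these irrotational curves for every depth, flux and angular mode. The 120° corner occurs at every depth once the flux exceeds an explicit threshold, and this range contains the band recently left open by Q. Wang. Below a second threshold, which differs from the first by a bounded factor, there is no stagnation and the surface acquires a radial tangent. We also prove crest stagnation and the 120° corner in thin layers with relative vorticity of either sign.

## 1. Introduction

### The problem

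We consider the unforced waves of Mao and Wang [MW]. The irrotational model is due to Li and Wang [LW]. In the conformal variable $z=\Theta+is$, with $s=\ln R$, the fluid occupies $0<s<\eta(\Theta)$, and

$$
\Delta\Psi=-\varpi e^{2s},\qquad \Psi=1\ \text{ on } s=0,\qquad \Psi=0,\ \ |\nabla\Psi|^2=G(\eta)\ \text{ on } s=\eta,
$$

$$
G(x)=p_0^{-2}e^{2x}\big[(e^x-\alpha)^2-(\alpha-e^\gamma)^2+w^2e^{2\gamma}\big].
$$

Here $p_0$ is the flux, $2\kappa$ is the relative vorticity, and $\varpi=2\kappa/p_0$. The laminar flow has depth $\gamma>0$ and relative surface angular velocity $w\ne0$. Gravity $\alpha$ is the bifurcation parameter. Write

$$u=-\Psi_s,\qquad v=-\Psi_\Theta,\qquad u+iv=Qe^{i\chi}.$$

On the surface $\eta'=-\tan\chi$. If $\kappa=0$, then $|p_0|=\gamma e^{2\gamma}|w|$, and we put

$$
\omega=\frac1{|w|},\qquad \alpha=e^\gamma(1+w^2\beta),\qquad \beta_0=1+\frac1\gamma,\qquad K=k\coth(k\gamma).
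$$

Large $\omega$ means small flux. We use the following existence theorem.

**Fact A** ([MW, Theorems 4.19 and 6.11]). Fix a laminar flow without stagnation and a mode $k\ge1$. A continuous curve $\mathcal K_k$ of solutions, parametrised by $[0,\infty)$, starts at this flow. Its other points, called *waves* below, are even, $2\pi/k$-periodic $C^3$ solutions with these properties.

- $u>0$ in the closed fluid domain, and $v>0$ for $0<\Theta<\pi/k$, $0<s\le\eta$.
- $\eta(\pi/k)<\gamma<\eta(0)$, and $\alpha,\eta,1/\eta,Q$ are uniformly bounded.
- $\min u\to0$ as the curve parameter tends to infinity.
- If $\kappa=0$, the curve starts at $\beta=1+K$ and stays in $\beta>\beta_0$.

The limit $\min u\to0$ could mean either stagnation or a radial tangent. We determine which.

### Previous results

For $\kappa=0$, [MW, Theorem 5.5] proves crest stagnation when $\gamma\le1.315$ and $\omega\le\beta_0$, with extensions to $\gamma\le1.4$ for restricted fluxes. The 120° corner is obtained under a stricter flux condition, and a slope bound of 66.4° under a still stricter one [MW, Corollary 5.17 and Theorem 5.19].

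Q. Wang [W] proves the existence of a 120° wave for $\kappa=0$, $k=1$, $0<\gamma<1$ and $1<\omega<\beta_0$. The band

$$0<\gamma<1,\qquad \beta_0\le\omega<1+\coth\gamma \tag{1.1}$$

is left open there. That paper also classifies stagnation points of classical irrotational solutions: the corner is 120° at a simple zero of $G$ and 90° at a double zero.

For $\kappa\neq0$ and thin layers, [MW] locates the degeneration on the radial line through the crest, and at the crest itself if $\varpi\le0$. It leaves open the limiting profile, and whether the crest speed tends to zero for the Earth–Moon parameters.

### New results

A *limit wave* is a subsequential limit of waves whose curve parameters tend to infinity, in the sense of Lemma 4.

**Theorem 1.** Let $\kappa=0$, and let $\gamma>0$, $\omega>0$, $k\ge1$ be arbitrary. Limit waves exist, and each has one of three types, according to its value of $\beta$.

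- **(a)** If $\beta>\omega$, the flow stagnates exactly at the crests. The surface is a graph with $|\chi|\le\pi/3$, smooth away from the crests, with a symmetric 120° corner at each crest.
- **(b)** If $\beta=\omega$, the same holds with a 90° corner.
- **(c)** If $\beta<\omega$, there is no stagnation. The surface is a smooth embedded curve with a radial tangent.

Moreover, every wave with $\beta\ge\omega$ satisfies $|\chi|\le\pi/3$.

**Theorem 2.** Let $\kappa=0$, $\gamma>0$ and $k\ge1$.

**(i)** If
$$\omega\le\max\Big\{\beta_0+\min\Big(\frac{\beta_0}6,\frac13\Big),\ \frac K{13}\Big\},$$
then the crest speed tends to zero along $\mathcal K_k$, and every limit wave has type (a).

**(ii)** If $\omega\ge8+11K$, then every limit wave has type (c). The speed is bounded away from zero along $\mathcal K_k$, and $\max|\eta'|\to\infty$.

Part (i) removes the depth restriction and the slope hypothesis of [MW], and enlarges the flux range at every depth. It covers the whole band (1.1), because there $\beta_0\ge2$ and $\coth\gamma-1/\gamma<\gamma/3\le1/3$.

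Part (ii) shows that a flux restriction is necessary. The Stokes conclusion holds for $|w|\ge13/K$ and fails for $|w|\le1/(19K)$, so the order of the threshold is sharp uniformly in depth and mode.

For general $\kappa$, let $\alpha_\flat>e^\gamma(1+|w|)$ be a lower bound for $\alpha$ on $\mathcal K_k$. Put
$$R_\pm=\alpha_\flat\pm\sqrt{(\alpha_\flat-e^\gamma)^2-w^2e^{2\gamma}},\qquad b_\flat=\frac{R_-}{R_+-R_-},\qquad \Lambda=\ln R_-.$$
The thin-layer hypothesis of [MW, Corollary 6.17] is
$$b_\flat\le\tfrac12,\qquad (R_--1)^{-1/2}\ge2|\kappa|b_\flat^{1/2}+(4\kappa^2b_\flat+2)^{1/2}. \tag{1.2}$$

**Theorem 3.** Assume (1.2) and
$$\varpi R_-^2\Lambda^2\big(\tfrac12+\Lambda\big)<1, \tag{1.3}$$
which is automatic if $\varpi\le0$. Then $|\eta'|<\sqrt3$ along $\mathcal K_k$, and the crest speed tends to zero. Every subsequential limiting profile has a symmetric 120° corner at each crest.

The hypotheses hold for the Earth–Moon parameters of [MW, Section 8]. For any fixed $\kappa$ and $w\ne0$, they hold for all sufficiently small $\gamma$.

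We do not decide which types occur between the two thresholds of Theorem 2, and in particular whether type (b) occurs. We also do not prove uniqueness of the limit wave.

### Method

Both [MW] and [W] keep the trough in the region where $G$ decreases, and their trough estimates restrict the depth. We avoid this with a maximum principle that does not require $G$ to be monotone on the surface (Proposition 5).

Its boundary inequality is of the kind propagated along branches by Amick [A], Strauss and Wheeler [SW], and [MW]. Lemma 6 adapts the log-concavity argument of Spielvogel [S] and Vărvărucă [V]. The blow-up in Section 4 follows Weiss [We] and Vărvărucă and Weiss [VW], as do [MW] and [W].

## 2. Potential variables and limit waves

In Sections 2, 3, 5 and 6 we take $\kappa=0$. For a level $x$, put

$$
y=e^{x-\gamma},\quad p=\omega(y-1),\quad \sigma=\frac\beta\omega,\quad \tau=\sigma-p,\quad a=1-\sigma^2,\quad b=1-2\sigma p+p^2=\tau^2+a.
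$$

Then $G=\gamma^{-2}y^2b$. Define
$$F=\tfrac12\ln G,\qquad g=-F',\qquad N=\gamma\sqrt G=y\sqrt b.$$
Differentiation in $x$ gives
$$1+g=\frac{\omega y\tau}{b},\qquad g'=1+g+\frac{\omega^2y^2(\tau^2-a)}{b^2}. \tag{2.1}$$
In particular $g(\gamma)=\beta-1\ge1/\gamma$. Set
$$p_\sharp=\sigma-\sqrt{|a|}.$$
For $p<p_\sharp$ we have $b>0$ and $g'>0$.

If $\beta\ge\omega$, then $p_\sharp$ corresponds to the smallest zero $L>\gamma$ of $G$. This zero is simple if $\beta>\omega$ and double if $\beta=\omega$. Since $a\le0$,
$$g'\ge(1+g)^2\qquad(x<L). \tag{2.2}$$
A wave with $\beta\ge\omega$ lies below $L$, because its trough does and $G(\eta)>0$.

Let $t=1-\Psi$, and let $\xi+it$ be the complex potential, with $\xi=0$ under the crest. Regard $z$ as a function on the strip $0<t<1$. Then
$$z'=e^{-q-i\chi},\qquad q=\ln Q,\qquad q_\xi=\chi_t,\qquad q_t=-\chi_\xi .$$
The functions $s,q,\chi$ have a period $2\ell$ in $\xi$. The first two are even and $\chi$ is odd. We have $0\le\chi\le\pi/2$ for $0\le\xi\le\ell$. On $t=0$ we have $s=\chi=q_t=0$, so all three functions reflect across the bed.

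Put $H(\xi)=s(\xi,1)$. On the surface $t=1$,
$$q=F(H),\qquad H'=-\frac{\sin\chi}Q,\qquad \chi_t=q_\xi=\frac{g(H)\sin\chi}{Q}. \tag{2.3}$$

A bar denotes the mean in $\xi$. The mean of $\Theta_\xi=s_t$ is $\bar H$ on every horizontal line. The mean of $q$ is independent of $t$, and $s_t=e^{-q}$ on the bed. The first fact and Jensen's inequality give
$$\lambda:=\frac\pi\ell=k\bar H,\qquad \overline{\ln N(H)}\ge-\ln m,\qquad\text{where } m:=\bar H/\gamma. \tag{2.4}$$
The Fourier series have the form
$$\chi=\sum_{j\ge1}c_j\frac{\sinh j\lambda t}{\sinh j\lambda}\sin j\lambda\xi,\qquad q=\bar q-\sum_{j\ge1}c_j\frac{\cosh j\lambda t}{\sinh j\lambda}\cos j\lambda\xi. \tag{2.5}$$

**Lemma 4.** Every sequence of waves has a subsequence with the following properties.

1. $\beta_n\to\beta\ge\beta_0$ and $\ell_n\to\ell>0$. Also $H_n\to H$ locally uniformly, and $z_n\to z$ locally uniformly in $|t|<1$, where $\operatorname{Re}z'>0$.
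2. $F(H)\in L^2_{\rm loc}$, and $q$ is its Poisson integral in $|t|<1$. Formulas (2.4) and (2.5) hold for the limit.
3. Near each surface point with $G(H)>0$, the convergence is in $C^\infty$ up to the boundary, and (2.3) holds.

*Proof.* Fact A and (2.4) bound $\beta_n$, $\ell_n$ and $1/\ell_n$. By (2.3), the functions $\xi\mapsto\int_\gamma^{H_n(\xi)}|G_n|^{1/2}dx$ are 1-Lipschitz. The limiting $G$ has isolated zeros, so the $H_n$ are equicontinuous. This gives convergence of $H_n$, $s_n$ and $z_n$. The harmonic function $\operatorname{Re}z'\ge0$ has mean $\bar H>0$, so it is positive.

The means $\bar q_n$ are bounded by (2.4) and Fact A. Since $|\chi_n|\le\pi/2$, (2.5) bounds $F_n(H_n)$ in $L^2_{\rm loc}$. By Fatou's lemma $F(H)\in L^2_{\rm loc}$, and by uniform integrability $F_n(H_n)\to F(H)$ in $L^1_{\rm loc}$. This proves 2.

Near a point with $G(H)>0$, the boundary values of $q_n$ are uniformly Lipschitz by (2.3). Local boundary estimates and Privalov's theorem bound $q_n+i\chi_n$ in $C^{1/2}$. Then (2.3) bounds the boundary values of $q_n$ in $C^{1,1/2}$. Iteration proves 3. ∎

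In the limit, $H$ is nonincreasing on $[0,\ell]$ and $0<H(\ell)\le\gamma\le H(0)$. The stagnation set $\{G(H)=0\}$ has measure zero. Hence each zero of $G$ is attained at most once on $[0,\ell]$.

## 3. Two slope estimates

Write $\varkappa=Q\chi_\xi$ for the curvature of a streamline.

**Proposition 5.** Let a wave or limit wave satisfy $\beta\ge\omega$ and $H\le L$. Then $|\chi|\le\pi/3$, and $Q^2\le G(s)$ wherever $s\ge\gamma$.

*Proof.* The function $g$ increases on $(-\infty,L)$, tends to $-1$ at $-\infty$, and has one zero $x_*<\gamma$. Let
$$X:(-\infty,F(x_*)]\to[x_*,L)$$
be the inverse of the decreasing part of $F$. By the Poisson formula, $q<F(x_*)$ for $t<1$. Define
$$P=s-X(q)+d\,h(\chi),\qquad d=\frac{1-t}{Q},\qquad h(\chi)=\frac1{1+2\cos\chi}.$$
We first show that $P\le0$.

*The surface.* At a nonstagnant point, $P=H-X(F(H))$. This is zero if $H\ge x_*$ and negative otherwise.

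Stagnation is possible only at a crest. On approaching a stagnant crest, $q\to-\infty$ by the Poisson formula, so $s-X(q)\to0$. Also $d=(1-t)|\nabla s|\to0$, by the interior gradient estimate and the uniform continuity of $s$. Thus $P$ is continuous on the closed strip and nonpositive on the surface.

*The bed.* Here $q_t=0$ and $h'(0)=0$, so $QP_t=1-h(0)=2/3>0$. The maximum of $P$ is not on the bed.

*The interior.* Evaluate $g$ and $g'$ at $X(q)$, so that $g>0$. Put
$$A=Qq_\xi,\qquad B_1=\frac1g-dh,\qquad B_2=dh'.$$
The Cauchy–Riemann equations give
$$QP_\xi=-\sin\chi+B_1A+B_2\varkappa,\qquad QP_t=\cos\chi-h-B_1\varkappa+B_2A, \tag{3.1}$$
$$Q^2\Delta P=\Big(\frac{g'}{g^3}+d(h+h'')\Big)(A^2+\varkappa^2)-2(h\varkappa+h'A).$$

Let $B=B_1^2+B_2^2$ and $E=\sin^2\chi+(\cos\chi-h)^2>0$. At a critical point of $P$, (3.1) gives $B(A^2+\varkappa^2)=E$, so $B>0$. It also gives
$$B(h\varkappa+h'A)=\frac{h'\sin\chi+h(\cos\chi-h)}g-d(h^2+h'^2)(\cos\chi-h).$$

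From $2h\cos\chi=1-h$ and $h'=2h^2\sin\chi$ we obtain
$$E=h(1+h),\qquad 2h'\sin\chi=(3h-1)(1+h),\qquad 2h(\cos\chi-h)=(1-2h)(1+h),$$
$$h+h''=3h^2(1+2h),\qquad h^2+h'^2=h^3(3h+2).$$
Substitution and (2.2) show that, at a critical point,
$$BQ^2\Delta P=\frac{g'-g^2}{g^3}\,E+2dE^2>0 .$$

So $P$ has no interior maximum, and $P\le0$. In particular $s\le X(q)$, which gives $Q^2\le G(s)$ for $s\ge x_*$.

*The slope.* Consider the surface arc $0<\xi<\ell$, $H>x_*$, which starts at the crest. There $P=0$, so $P_t\ge0$, and (3.1) gives
$$\chi_\xi\le\frac{g(H)}Q\,\frac{(2\cos\chi-1)(1+\cos\chi)}{1+2\cos\chi}.$$

Suppose $\chi(\xi_1)>\pi/3$ on this arc. Then $\chi\ge\chi(\xi_1)$ on $(0,\xi_1]$, and there $-\chi_\xi\ge cg/Q\ge c\,q_\xi$ for some $c>0$. At a nonstagnant crest this contradicts $\chi(0)=0$. At a stagnant crest, $q\to-\infty$ would force $\chi\to+\infty$.

Thus $\chi\le\pi/3$ on this arc. If $\sup\chi>\pi/3$, the supremum is attained at a nonstagnant surface point with $g(H)\le0$. Hopf's lemma gives $\chi_t>0$ there, contradicting (2.3). ∎

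**Lemma 6.** Suppose a wave or limit wave has no stagnation point, and $g$ is nondecreasing on the range of $H$. Then $|\chi|<\pi/2$. Moreover, $Q\cos\chi$ is nondecreasing in $\xi$ on the part of the surface with $0\le\xi\le\ell$ and $g(H)>0$.

*Proof.* Fix $\xi_0$ with $g_0=g(H(\xi_0))>0$. By concavity of $F$, the surface values of the harmonic function $q+g_0s$ are maximal at $\xi_0$. Its $t$-derivative on the bed is positive. Hopf's lemma at $(\xi_0,1)$ therefore gives $\varkappa<g\cos\chi$. Hence
$$(Q\cos\chi)_\xi=(g\cos\chi-\varkappa)\sin\chi\ge0 .$$
At a surface point with $\chi=\pi/2$ we would have $\varkappa=0$, and $g>0$ by Hopf's lemma and (2.3). This contradicts $\varkappa<g\cos\chi$. ∎

## 4. A corner lemma

**Lemma 7.** Let $j\in\{1,2\}$. Near $0\in\mathbb R^2$, let $\Omega=\{x_2<\zeta(x_1)\}$, where $\zeta$ is even and Lipschitz and $\zeta\le\zeta(0)=0$. Let $\psi$ be Lipschitz, positive in $\Omega$ and zero outside, with $|\nabla\psi|\le C|x|^{j/2}$. Suppose $\Delta\psi=f(x_2)$ in $\Omega$ with $f$ smooth. Let $\mathcal G(x_2)=\mu(-x_2)^j+O(|x_2|^{j+1})$ be smooth, with $\mu>0$. Assume the weak Bernoulli condition
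$$\int_\Omega\Big(|\nabla\psi|^2\operatorname{div}Y-2\nabla\psi\cdot DY\,\nabla\psi-2f\,Y\cdot\nabla\psi+\operatorname{div}(\mathcal GY)\Big)=0 \tag{4.1}$$
for all $C^1$ fields $Y$ supported near $0$. If $f\not\equiv0$, assume also that $j=1$ and that, for some $c>0$,
$$-x_1\partial_1\psi\ge cx_1^2\quad\text{in }\Omega. \tag{4.2}$$
Then $\Omega$ has a symmetric corner of opening $2\pi/(j+2)$ at $0$.

For classical solutions, (4.1) follows by applying the divergence theorem to $(|\nabla\psi|^2+\mathcal G)Y-2(Y\cdot\nabla\psi)\nabla\psi$.

*Proof.* Put $\nu=1+j/2$. The function
$$W(r)=r^{-2\nu}\int_{B_r\cap\Omega}(|\nabla\psi|^2+\mathcal G)-\nu r^{-2\nu-1}\int_{\partial B_r}\psi^2$$
is bounded. Letting $Y$ approximate $x\mathbf 1_{B_r}$ in (4.1) gives, for almost every $r$,
$$r\int_{\partial B_r\cap\Omega}(|\nabla\psi|^2+\mathcal G-2\psi_r^2)=\int_{B_r\cap\Omega}(2\mathcal G+x_2\mathcal G'-2f\,x\cdot\nabla\psi).$$
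Testing the equation with $(\psi-\varepsilon)_+$ gives $\int_{B_r}(|\nabla\psi|^2+f\psi)=\int_{\partial B_r}\psi\psi_r$. Therefore
$$W'=2r^{-2\nu}\int_{\partial B_r}\Big(\psi_r-\frac{\nu\psi}r\Big)^2+r^{-2\nu-1}\int_{B_r\cap\Omega}\big(x_2\mathcal G'-j\mathcal G+2f(\nu\psi-x\cdot\nabla\psi)\big).$$
The last term is $O(r^{-1/2})$. Hence the scale-invariant integral $\int|x|^{-2\nu}(\psi_r-\nu\psi/r)^2dx$ is finite near $0$.

As $\rho\to0$, the rescalings $\rho^{-\nu}\psi(\rho x)$ and $\rho^{-1}\zeta(\rho x_1)$ converge along subsequences to some $\psi_0$ and $\zeta_0$. The gradients are locally bounded and converge off the graph of $\zeta_0$, so they converge in $L^2_{\rm loc}$. It follows that $\psi_0\ge0$ is homogeneous of degree $\nu$. It is harmonic in $\Omega_0=\{x_2<\zeta_0\}$ and zero outside.

If $\psi_0\not\equiv0$, it is positive in $\Omega_0$, so $\Omega_0$ is a symmetric sector of opening $\pi/\nu$. If $\psi_0\equiv0$, the limit of (4.1) shows that $\mathbf 1_{\Omega_0}$ is constant in $\{x_2<0\}$, so $\zeta_0\equiv0$. The set of limit points of $\zeta(\rho)/\rho$ is connected. It therefore suffices to exclude $\zeta(\rho)=o(\rho)$.

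Assume $\zeta(\rho)=o(\rho)$, and measure the polar angle $\theta$ from the downward vertical. For small $\rho$, the sector $S=\{0<r\le\rho,\ |\theta|\le2\pi/5\}$ lies in $\Omega$.

If $f\not\equiv0$, fix $T>4$. For small $x_2<0$, the horizontal segment $|x_1|\le T|x_2|$ lies in $\Omega$. Integrating (4.2) along it gives $\psi\ge\frac c2(T^2-16)x_2^2$ in $S$ near $0$. So in this case $\psi/r^2\to\infty$ in $S$ as $r\to0$.

Put
$$V=\sup|f|\cdot\frac{r^2}4\Big(1-\frac{\cos2\theta}{\cos(4\pi/5)}\Big).$$
Whether or not $f$ vanishes, for small $\rho$ the function $\psi-V$ is superharmonic in $S$, nonnegative on the sides and positive on the closed arc. Hence $\psi-V\ge c'r^{5/4}\cos(5\theta/4)$ for some $c'>0$. This contradicts $\psi=O(r^{3/2})$. ∎

## 5. Proof of Theorem 1

Waves with $\beta_n<\omega$ can cross the level at which $G$ acquires a double zero in the limit. We show that the limit cannot.

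**Lemma 8.** A limit wave with $\beta=\omega$ satisfies $H\le L$.

*Proof.* Otherwise $H(\xi_0)=L$ at exactly one $\xi_0\in(0,\ell)$. Translate $\xi_0$ to $0$, and choose $\rho>0$ so that $0\le\chi\le\pi/2$ on the surface for $|\xi|<\rho$. Since the zero is double, $|G'|\le C\sqrt G$. By (2.3),
$$Q(\xi,1)^2\le C\Big|\int_0^\xi\chi(\xi',1)\,d\xi'\Big| . \tag{5.1}$$

Let $M(\varepsilon)=q(0,1-\varepsilon)-\frac12\ln\varepsilon$. The local Poisson and conjugate Poisson formulas, with surface values in the integrands, give
$$M(\varepsilon)=\frac1\pi\int_{-\rho}^{\rho}\frac{\varepsilon}{\xi^2+\varepsilon^2}\Big(q(\xi)-\frac12\ln|\xi|\Big)d\xi+O(1), \tag{5.2}$$
$$M(\varepsilon)=\frac1\pi\int_0^\rho\frac{\xi}{\xi^2+\varepsilon^2}\Big(\frac\pi2-\chi(\xi)+\chi(-\xi)\Big)d\xi+O(1). \tag{5.3}$$
The remainders are bounded by Schwarz reflection.

By (5.1) and (5.2), $M$ is bounded above. By (5.3), $M$ is bounded below, and monotone convergence gives $\int_0^\rho\chi(-\xi)\,d\xi/\xi<\infty$. Then (5.1) gives $Q^2=o(|\xi|)$ as $\xi\uparrow0$. So $q-\frac12\ln|\xi|$ is bounded above and tends to $-\infty$ on one side of $0$. Now (5.2) gives $M\to-\infty$, a contradiction. ∎

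*Proof of Theorem 1.* Limit waves exist by Lemma 4. Suppose one has no stagnation point. Then the convergence is smooth on the closed strip, and Fact A gives $\min Q\cos\chi=0$. Hence $|\chi|=\pi/2$ at some surface point.

If $\beta<\omega$, then $G>0$ everywhere, so this is the situation. The surface is embedded: $z'\neq0$, both coordinates are monotone on each half-period, and $\chi=0$ at crests and troughs. This proves (c).

If $\beta\ge\omega$, then $H\le L$. For $\beta>\omega$ this follows from $H_n<L_n$, and for $\beta=\omega$ it is Lemma 8. Proposition 5 gives $|\chi|\le\pi/3$. By the first paragraph there is a stagnation point, so $H(0)=L$. The crests are the only such points.

The mean of $(z')^{4/3}$ is independent of $t$, and $\operatorname{Re}(z')^{4/3}\ge\cos(4\pi/9)|z'|^{4/3}$. Thus $z'$ is uniformly bounded in $L^{4/3}$ over a period of each horizontal line, and $z$ is continuous at the crests. Since $|\arg z'|\le\pi/3$, it maps the strip conformally onto the region under a $\sqrt3$-Lipschitz graph.

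By Proposition 5, $|\nabla\Psi|^2\le G(s)$ near the crest. Identity (4.1) follows from the divergence theorem after removing a small disc about the crest. Lemma 7 with $f=0$ gives (a) for $j=1$ and (b) for $j=2$. The last assertion of the theorem is Proposition 5. ∎

## 6. Proof of Theorem 2

Let $p_c$ be the value of $p$ at the crest level $H(0)$.

### 6.1 A barrier for the crest

**Lemma 9.** Suppose $\beta_0\le\beta\le\omega\le\beta_0+\min(\beta_0/6,1/3)$. Then no wave or limit wave has $p_c=p_\sharp$.

*Proof.* Suppose $p_c=p_\sharp$. Put
$$\sigma_0=\frac{\beta_0}\omega\ge\frac67,\qquad \epsilon=\sigma-\sigma_0,\qquad \delta=\sigma-\frac67\in\Big[0,\frac17\Big],\qquad c=2\sigma^2-1 .$$
Then
$$0\le\epsilon\le\delta,\qquad \omega\epsilon\le\tfrac73\delta. \tag{6.1}$$
The second bound is immediate if $\omega\le7/3$. Otherwise $\omega\epsilon=\omega-\beta_0-\omega(1-\sigma)\le\frac13-\frac73(1-\sigma)=\frac73\delta$.

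Let $n(x)=-\ln N(x)-(x-\gamma)/\gamma$. It vanishes at $p=0$, and
$$\frac{dn}{dp}=\epsilon+p\Big(\frac{c-\sigma p}{b}+\frac{\sigma_0}{\omega+p}\Big). \tag{6.2}$$
For $0\le p<p_\sharp$ we have $c-\sigma p=\sigma\tau-a\ge0$, so $n$ increases there. We derive incompatible bounds for
$$I=\gamma\omega\int_{\{0<\xi<\ell,\ H>\gamma\}}n(H)\,d\xi .$$

*Upper bound.* Since $0<c\le\sigma\le1$, for $p=-r\le0$ we have $(c+\sigma r)/b\ge c/(1+r)$. Hence
$$-\frac{dn}{dp}\ge\frac{c_1r}{1+r}-\epsilon,\qquad c_1=c+\frac{\sigma_0}\omega .$$
The right side is concave and increasing in $r$, and vanishes at $r=\epsilon/(c_1-\epsilon)$. Comparison with its chord gives, on the whole range of $H$,
$$n\ge-n_0,\qquad n_0=\frac{\epsilon^2}{2(c_1-\epsilon)} .$$

Put $D=\frac{41}{49}+\frac{17}7\delta$, which is at most $c-\delta+\frac{18}{49}$. If $\epsilon=\theta\delta>0$, then (6.1) gives $\theta\le1$ and $\omega\le7/(3\theta)$. Thus $c_1-\epsilon\ge\theta D$ and $n_0\le\theta\delta^2/(2D)$. So, also when $\epsilon=0$,
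$$n_0\le\frac1{116},\qquad \omega n_0\le\frac{7\delta^2}{6D}.$$

By (2.4), $\overline{n(H)}\le\ln m-m+1\le-\frac12(1-m)_+^2$. With $C=n_0/(1-n_0)$,
$$Cm+\tfrac12(1-m)_+^2\ge C-\tfrac12C^2\ge n_0 .$$
Hence $\overline{n(H)}+n_0\le Cm$. Since $\gamma\ell=\pi/(km)$ and $\frac{7\pi}6\cdot\frac{116}{115}<3.7$,
$$I\le\gamma\omega\int_0^\ell\big(n(H)+n_0\big)d\xi\le\pi\omega C\le\frac{3.7\,\delta^2}{D}. \tag{6.3}$$

*Lower bound.* At the crest $b=2a$. If $a>0$, Lemma 6 applies and gives $Q\cos\chi\ge Q(0,1)$ on the arc $H\ge\gamma$. Hence $\cos^2\chi\ge2a/b$ there. This is trivial if $a=0$. By (2.3),
$$\Big|\frac{dp}{d\xi}\Big|=\frac{\gamma\omega\sin\chi}{\sqrt b}\le\frac{\gamma\omega\sqrt{\tau^2-a}}{b}.$$

Let $\mathcal W(p)$ be $\gamma\omega$ times the length of the set of $\xi\in(0,\ell)$ at which the surface lies above level $p$. For $p\ge0$ and $\tau\ge\frac65\sqrt a$,
$$\mathcal W(p)\ge\int_{\sqrt a}^\tau\frac{r^2+a}{\sqrt{r^2-a}}\,dr\ge2a\operatorname{arcosh}\tfrac65+\tfrac12\big(\tau^2-\tfrac{36}{25}a\big)\ge\frac b2 .$$
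Here we split the integral at $\frac65\sqrt a$ and used $\operatorname{arcosh}\frac65>0.62$. By Fubini's theorem and (6.2),
$$I=\int_0^{p_\sharp}\frac{dn}{dp}\,\mathcal W\,dp\ge\frac12\int_0^{p_*}p(c-\sigma p)\,dp,\qquad p_*=\sigma-\tfrac65\sqrt a. \tag{6.4}$$

The integrand is nonnegative. We have $p_*>1/5$ because $\sigma\ge6/7$. We also have $p_*\ge6\delta$, because Cauchy–Schwarz gives $5\sigma+\frac65\sqrt a\le\sqrt{26.44}<36/7$.

*Comparison.* If $\delta\le1/40$, then (6.3) gives $I<0.003$, whereas (6.4) gives
$$I\ge\frac12\int_0^{1/5}p\Big(\frac{23}{49}-p\Big)dp>0.003 .$$
If $1/40\le\delta\le1/7$, integration up to $6\delta$ gives
$$I\ge9\delta^2(c-4\sigma\delta)=9\delta^2\Big(\frac{23}{49}-2\delta^2\Big).$$
The function $9(\frac{23}{49}-2\delta^2)D$ is concave in $\delta\ge0$. It exceeds $3.78$ at $1/40$ and $4.5$ at $1/7$. This again contradicts (6.3). ∎

Now assume $\omega\le\beta_0+\min(\beta_0/6,1/3)$. Then $\sigma\ge6/7$ along $\mathcal K_k$, so $p_\sharp>0$. The continuous function $p_c-p_\sharp$ is therefore negative at the laminar flow. It cannot vanish when $\sigma\ge1$, since waves do not stagnate. It cannot vanish when $\sigma<1$, by Lemma 9. Thus every limit wave has $p_c\le p_\sharp$.

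Suppose a limit wave has $\beta\le\omega$. Lemma 9 gives $p_c<p_\sharp$. So it has no stagnation point, and by Lemma 6 it has no radial tangent. This contradicts Theorem 1. Every limit wave therefore has type (a).

### 6.2 High modes

Comparing the first Fourier coefficients in (2.5) and integrating by parts gives
$$\int_0^\ell\frac{g(H)}Q\sin\chi\,\sin\lambda\xi\,d\xi=\lambda\coth\lambda\int_0^\ell\chi\sin\lambda\xi\,d\xi>0 \tag{6.5}$$
for every wave. This also holds for limit waves of types (a) and (b). For these, $q(\cdot,1)$ is monotone and integrable near $0^+$, so $\xi q\to0$ and no boundary term appears.

**Lemma 10.** If a wave or limit wave has $\beta=\omega$, then $K<13\omega$.

*Proof.* Here $\sqrt b=\tau=1-p$. Put $\tau_c=1-p_c\ge0$. By (2.3) and Proposition 5,
$$\frac{1-\tau_c^2}{2\gamma\omega}=\int_\gamma^{H(0)}\sqrt G\,dx\le\int_0^\ell\sin\chi\,d\xi\le\frac{\sqrt3\,\pi}{2\lambda}.$$
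By (2.1), $g/Q<\gamma\omega/\tau^2$. So (6.5) gives $\tau_c^2\le\gamma\omega/\lambda$. Together these yield $\lambda\le(1+\sqrt3\pi)\gamma\omega$.

The slope bound gives $\lambda=k\bar H\ge k\gamma-\sqrt3\pi$. Since $1/\gamma<\beta=\omega$,
$$K\le k+\frac1\gamma\le(1+\sqrt3\pi)\Big(\omega+\frac1\gamma\Big)<13\omega. \qquad∎$$

If $\omega\le K/13$, the curve starts at $\beta=1+K>\omega$. By Lemma 10, neither the curve nor any limit wave reaches $\beta=\omega$. So every limit wave has type (a).

In both ranges, every sequence tending to the end of the curve has a subsequence with a limit of type (a). The crest speed therefore tends to zero along the whole curve. This proves Theorem 2(i).

### 6.3 Small flux

**Lemma 11.** If a limit wave has type (a) or (b), then $\omega<8+11K$.

*Proof. Step 1: a flow-force inequality.* The inequality of this step appears in [MW, Lemma 5.2] under an additional hypothesis. We prove it for every wave.

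Put $Q_0(t)=Q(0,t)$, $Q_1(t)=Q(\ell,t)$ and $Q_T=Q_1(1)$. In the rectangle $(0,\ell)\times(0,1)$, $\chi$ is nonnegative and vanishes on the sides and the bed. By the Cauchy–Riemann equations, $Q$ increases down the crest line, along the bed and up the trough line. Thus $Q_0$ and $1/Q_1$ are nonincreasing, and $Q_0\le Q_1\le Q_T$.

We have $\int_0^1dt/Q_0=H(0)$ and $\int_0^1dt/Q_1=H(\ell)$. Cauchy's theorem for $e^{q+i\chi}$ gives the equality in
$$\int_{H(\ell)}^{H(0)}G\,dx=\int_0^1(Q_1-Q_0)\,dt\le Q_T\Big(1-\int_0^1\frac{Q_0}{Q_1}\,dt\Big)\le Q_T\Big(1-\frac{H(\ell)}{H(0)}\Big).$$
The last step uses Chebyshev's integral inequality and $\int_0^1Q_0\,dt\ge1/H(0)$. Also $Q_T\ge1/H(\ell)$.

Pass to the limit wave, and write $x_T=H(\ell)\le\gamma$ and $N_T=N(x_T)$. Since $H(0)=L>\gamma$,
$$\int_{x_T}^LN^2dx\le N_T(L-x_T),\qquad N_T\ge1. \tag{6.6}$$

*Step 2: $N\le3$ on $[x_T,L]$.* Let $N$ attain its maximum $N_1$ on this interval at $x_1$. On $[x_T,x_1]$ we have $N^2\ge N_T^2\ge N_T$. On $[x_1,L)$ we have $g\ge0$, so $N''=N(g^2-g')<0$ by (2.2). Concavity and (6.6) give
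$$\tfrac13N_1^2(L-x_1)\le\int_{x_1}^LN^2dx\le N_1(L-x_1).$$
Thus $N_1\le3$.

*Step 3: the trough.* Concavity of $F$ and (2.4) give $\gamma(\beta-1)(m-1)\le\ln m$. Since $\gamma(\beta-1)\ge1$, this forces $m\le1$. Hence $\lambda\coth\lambda\le\gamma K$.

For $0\le\chi\le\pi/3$ we have $\chi\le1.21\sin\chi$. By (6.5), some surface point satisfies $g\le1.21KN\le3.63K$. Since $g$ increases, $g(x_T)\le3.63K$.

As $a\le0$, we have $\tau\ge\sqrt b$, so (2.1) gives $1+g\ge\omega y^2/N$. The trough value $y_T\le1$ therefore satisfies
$$\omega y_T^2\le3+10.89K. \tag{6.7}$$

Since $K>1$, we may assume $\omega\ge19$. For $y_T\le y\le1$, Step 2 and $\sigma\ge1$ give
$$y\big(1+\omega(1-y)\big)\le N\le3 .$$
This fails at $y=0.87$. So $y_T>0.87$ and $\omega(1-y_T)<2.45$. Thus $\omega y_T^2\ge\omega-2\omega(1-y_T)>\omega-4.9$, and (6.7) gives $\omega<8+11K$. ∎

If $\omega\ge8+11K$, every limit wave therefore has type (c). The convergence to such a wave is smooth on the closed strip. Arguing along subsequences, $Q$ is bounded below on the whole curve and $\max\chi\to\pi/2$. This proves Theorem 2(ii). ∎

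## 7. Proof of Theorem 3

We return to the variables $(\Theta,s)$. Let $g=-G'/(2G)$, let $L$ be the smallest zero of $G$, and let $\varkappa=-\eta''(1+\eta'^2)^{-3/2}$. Since $\alpha\ge\alpha_\flat$, the zero $L$ is simple.

**Fact B** ([MW, Theorem 6.14, Corollary 6.17 and its proof]). Under (1.2), every wave satisfies $\eta<L\le\Lambda$, and $u_\Theta=v_s>0$ in the fluid for $0<\Theta<\pi/k$. On the surface, with $\varpi_*=\varpi e^{2\eta}/Q$,
$$g\ge|\varpi_*|,\qquad g\cos2\chi-2\varkappa\cos\chi+\varpi_*\cos\chi>0 .$$

*The slope.* At a maximum of $\chi$ on the surface, $\varkappa=0$. Fact B gives $\cos2\chi+\cos\chi>0$ there, so $\chi<\pi/3$.

*Crest stagnation.* Since $u_\Theta>0$, the minimum of $u$ lies on the line $\Theta=0$. On this line,
$$u_s=\varpi e^{2s}-U(s),\qquad U(s):=v_\Theta(0,s).$$
We have $U(0)=0$, and $U'=\partial_\Theta v_s\ge0$ by Fact B. If $\varpi\le0$, then $u_s\le0$ and the minimum is at the crest.

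Let $\varpi>0$. From $\int_0^{\eta(0)}u\,ds=1$ and $u_s\le\varpi R_-^2$ we get
$$u(0,0)\ge\frac1\Lambda-\frac12\varpi R_-^2\Lambda .$$
At an interior minimum $s_0$ we have $U(s_0)=\varpi e^{2s_0}$. Since $U$ is nondecreasing,
$$u(0,s_0)\ge u(0,0)-\varpi\int_0^{s_0}(e^{2s_0}-e^{2s})\,ds\ge\frac1\Lambda-\varpi R_-^2\Lambda\big(\tfrac12+\Lambda\big).$$
By (1.3), both lower bounds are positive constants. Since $\min u\to0$, the minimum is eventually at the crest. For either sign of $\varpi$, then, the crest speed tends to zero and $L-\eta(0)\to0$.

*A speed bound.* Fact A gives a uniform constant $C_1$ with
$$\Delta|\nabla\Psi|^2\ge-4\varpi e^{2s}\Psi_s\ge-2C_1 .$$
So $|\nabla\Psi|^2+C_1(L-s)^2-C_2(L-s)$ is subharmonic. For a large uniform $C_2$ it is nonpositive on the surface, because $G(L)=0$, and on the bed, because $L>\gamma$. Hence $|\nabla\Psi|^2\le C_2(L-s)$.

*The limit.* Extend each $\Psi$ by zero above the surface. Along a subsequence, $\alpha$ converges and $\eta,\Psi$ converge uniformly. The limit has $\eta(0)=L$ and inherits the slope and speed bounds. The gradients converge boundedly off the limiting graph, so (4.1) passes to the limit, with $f=-\varpi e^{2s}$.

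In the limiting half-cell $0<\Theta<\pi/k$, the function $v$ is harmonic, with $v\ge0$ and $v_s\ge0$. Suppose $v\equiv0$. Then $\Psi$ is an analytic function of $s$ alone. It vanishes on the range of $\eta$, which contains $[\gamma,L]$. This contradicts $\Psi=1$ on the bed.

So $v>0$, and Hopf's lemma gives $v(\Theta,\gamma/2)\ge c\,\Theta$ for small $\Theta>0$. Since $v_s\ge0$, the same bound holds up to the surface. This is (4.2), and it also shows that $\Psi>0$ in the fluid near the crest. Lemma 7 with $j=1$ gives the 120° corner.

*The Earth–Moon parameters.* Condition (1.2) is verified in [MW, Section 8] with $\alpha_\flat=10^6$ and $\Lambda<10^{-3}$. There $\gamma=\ln(1+4/6371)$ and $\varpi=4/(e^{2\gamma}-1)<3200$. The left side of (1.3) is less than $0.002$.

*Small depth.* By [MW, Theorem 6.11(iii)],
$$\alpha>\min_{0<x\le\gamma}\Big\{e^x-2\kappa W(x)+e^{-x}W(x)^2\Big(1+\frac1x\Big)\Big\},\qquad W(x)=\kappa\Big(e^x-\frac{\sinh x}x\Big)+\frac{p_0e^{-x}}x,$$
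where $W(\gamma)=we^\gamma$. Fix $\kappa$ and $w\neq0$, and let $\gamma\to0$. Then the laminar flow has no stagnation, $p_0=\gamma w(1+O(\gamma))$, and $|W|\ge|w|/2$ on $(0,\gamma]$.

We may therefore take $\alpha_\flat=c/\gamma$ for a fixed $c>0$. Then $R_--1$, $b_\flat$ and $\Lambda$ are $O(\gamma)$, while $\varpi=O(1/\gamma)$. Both (1.2) and (1.3) hold for small $\gamma$. ∎
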